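\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{float}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\WE}{\mathit{WE}}
\newcommand{\Kmax}{\overline K}
\newcommand{\Kmin}{\underline K}

\begin{document}

\title{Winner's Effort and the Optimal Temporal Structure of Asymmetric Team Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two teams of unequal strength meet in $2n+1$ identical pairwise battles, and the designer values the effort of the team that wins a majority. Barbieri and Serena (2024) showed that, when battles are all-pay auctions, neither simultaneous nor sequential play is optimal. We identify the optimum for every number of battles, every cost ratio, and every Tullock discriminatory power, including the all-pay auction. It consists of one simultaneous opening block, after which any remaining battles are played one at a time. The worst structure has the reverse shape. Both cutoffs are explicit. The proof treats a battle's pivotality as a martingale in the number of disclosed results and shows that the value of one more result changes sign at most once. The sequential phase of the optimum has a length bounded independently of $n$. For all-pay battles with a cost ratio of at least four, it is exactly one battle. When the cost gap is of order $n^{-1/2}$, it takes up a nontrivial share of the contest, which we compute.
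\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

The organizer of a team contest often keeps only the winning team's work. When two consortia compete on the separate components of a system, the sponsor adopts the design of the consortium that prevails overall. It receives every component of that design, including those on which the rival did better. Its natural objective is the expected total effort of the winning team, or \emph{winner's effort}.

The organizer can also decide which battles are held together and which are held after others have been resolved. \citet{fu-lu-pan-2015} show that this temporal structure has no effect on expected total effort. \citet{barbieri-serena-2024} show that it does affect winner's effort. They study identical Tullock battles and obtain four results. With enough noise, all structures are equivalent for symmetric teams, while simultaneous play is best and sequential play worst for asymmetric teams. With no noise, sequential play is best and simultaneous play worst for symmetric teams. In the remaining case, with no noise and asymmetric teams, neither extreme is best or worst.

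The last result eliminates two of the $4^n$ structures available for $2n+1$ battles. To our knowledge, the optimum among the others has not been identified in general. This paper identifies it, and does so at every level of noise.

Our starting point is the idea that \citet{chen-gao-lu-wang-2026} use to rank total output. Scale invariance makes the distribution of battle outcomes the same under every design. All designs can therefore be placed on one probability space, where a battle's stake is a conditional expectation and additional information is a martingale step. Their objective is a convex or concave function of this martingale, so Jensen's inequality signs every step. Winner's effort is a product of two martingales: the stake, and the effort per unit of stake that will be credited to the winning team. The value of a step is the covariance of their increments, which can have either sign.

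The main technical result, Lemma~\ref{lem:crossing}, determines that sign. A battle that already observes $k$ results benefits from one more exactly when an index $z_k$ exceeds a threshold $z^*$. The index depends only on $k$, $n$, and the favorite's probability of winning a battle. It need not be monotone, but it is strictly increasing once it is positive. The threshold is positive whenever the favorite's victories come with a larger average effort margin than the underdog's. Under this condition a battle's contribution to winner's effort first falls and then rises with the number of results it observes.

Theorem~\ref{thm:main} draws the design conclusion. The best structure keeps every battle away from intermediate amounts of information: it opens with one simultaneous block and plays the remaining battles singly. The worst structure opens with single battles and closes with one block. The margin condition holds in every Tullock battle with unequal costs, whether its equilibrium is pure, semi-mixed, or mixed. The theorem thus solves the problem for the whole Tullock family. We also bound the length of the sequential phase and find its limit in large contests.

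The closest work is \citet{barbieri-serena-2024}, to whom the question is due. They compare structures through operations called extractions and mergers, and they distinguish a team-asymmetry effect from a stochastic-effort effect. The two terms of our Lemma~\ref{lem:increment} reflect the same tension. What is new is the single-crossing property that resolves it, and the resulting characterization. \citet{serena-2017} and \citet{barbieri-serena-2022} study winner's effort in contests between individuals. Other work on pairwise team contests concerns prizes \citep{feng-jiao-kuang-lu-2024,kuang-lu-zhu-2026} and player assignment \citep{konishi-pan-simeonov-2022}. Our calculations use a standard device from the study of noise stability, which writes a second moment as a probability for two partially resampled copies of the outcomes \citep{bks-1999}.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:example} works through five battles. Section~\ref{sec:equilibrium} describes equilibrium. Section~\ref{sec:crossing} establishes single crossing, Section~\ref{sec:optimal} derives the best and worst structures, and Section~\ref{sec:length} studies the sequential phase. Section~\ref{sec:extensions} discusses extensions and limits, and Section~\ref{sec:conclusion} concludes. Longer proofs are in the Appendix.

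\section{Model}\label{sec:model}

\subsection{Teams and battles}

Teams $A$ and $B$ each have $2n+1$ risk-neutral players, $n\geq1$, who are matched in $2n+1$ battles. The team with at least $n+1$ victories wins. A player receives $V>0$ if his team wins and $\pi\geq0$ if he wins his own battle. He chooses an effort $y\geq0$ at a constant marginal cost.

The battles are ex ante identical, and their success function is homogeneous of degree zero in the two efforts. Marginal costs may be private information, drawn independently across players. Our leading case is the \emph{Tullock battle}. There the marginal costs are commonly known to be $1$ for team $A$ and $c>1$ for team $B$, and $A$'s player wins with probability
\[
\frac{(y^A)^r}{(y^A)^r+(y^B)^r},\qquad r\in(0,\infty].
\]
Equal efforts, including zero, win with probability $1/2$. The case $r=\infty$ is the all-pay auction.

\subsection{Temporal structure and objective}

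Before play, the designer announces a \emph{temporal structure} $\mathcal P=(N_1,\ldots,N_J)$, a list of positive integers with sum $2n+1$. The first $N_1$ battles are played simultaneously, then the next $N_2$, and so on. Players observe who won each battle in earlier blocks. We number battles in order of play and write $k_t\leq t-1$ for the number of results observed in battle $t$.

If $y_t^i$ is the effort of team $i$'s player in battle $t$, the designer's objective is
\[
\WE(\mathcal P)=\E\Bigl[\sum_{t=1}^{2n+1}\sum_{i\in\{A,B\}}y_t^i\,\mathbf 1\{\text{team $i$ wins the contest}\}\Bigr].
\]

\section{Illustrative Example}\label{sec:example}

\textbf{Setup.}\quad
Take five all-pay battles with $c=2$, $V=2$, and $\pi=0$. Suppose a battle is pivotal with conditional probability $D$. In equilibrium, $A$'s player draws his effort uniformly from $[0,D]$. His opponent does the same with probability $1/2$ and otherwise exerts no effort. Team $A$ wins the battle with probability $3/4$. The two players' mean efforts are $D/2$ and $D/4$, and the mean effort of the battle's winner is $7D/12$.
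\medskip

\textbf{Whose effort counts.}\quad
Let $U$ and $L$ be the conditional probabilities that the other four battles by themselves give the contest to $A$ and to $B$. The battle contributes $\E[D(U/2+L/4+7D/12)]$ to winner's effort. Table~\ref{tab:example} reports this quantity, divided by the ex ante pivotal probability $\theta=27/128$.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{Five all-pay battles with cost ratio two.}\label{tab:example}
\begin{tabular}{@{}lccccc@{}}
\hline
Results observed & $0$ & $1$ & $2$ & $3$ & $4$\\
Contribution$/\theta$ & $\frac{517}{1024}$ & $\frac{257}{512}$ & $\frac{577}{1152}$ & $\frac{49}{96}$ & $\frac7{12}$\\
 & $0.5049$ & $0.5020$ & $0.5009$ & $0.5104$ & $0.5833$\\
\hline
Structure & $(1,1,3)$ & $(5)$ & $(1,1,1,1,1)$ & $(4,1)$ & $(3,1,1)$\\
$\WE/\theta$ & $2.5094$ & $2.5244$ & $2.6015$ & $2.6029$ & $2.6084$\\
\hline
\end{tabular}
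\end{table}

\textbf{Early and late information.}\quad
The first results raise the stake when they favor the underdog. They shift effort toward histories in which the team that works less is more likely to win. The last results shift effort toward histories in which the battle itself decides the contest, so that the higher of its two efforts is the one that counts. The second and third battles can receive only the first kind of information and are better left uninformed. Hence $(3,1,1)$ is the best of the sixteen structures. The worst is $(1,1,3)$, which holds three battles at the bottom of the curve.

\section{Equilibrium Analysis}\label{sec:equilibrium}

\subsection{Component battles}

Fix an equilibrium of a single battle in which winning is worth one to each player. Let $(Z^A,Z^B)$ be its efforts, assumed integrable, and let $W$ be its winner. Label the teams so that $p=\Pr(W=A)\geq1/2$, assume $p<1$, and put $q=1-p$ and $\delta=p-q$. Write
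\[
a=\E Z^A,\qquad b=\E Z^B,\qquad w=\E Z^W,
\]
and define the average winning margins
\[
M_A=\E[Z^A-Z^B\mid W=A],\qquad M_B=\E[Z^B-Z^A\mid W=B].
\]
Their mean is $M=pM_A+qM_B$. These definitions give
\begin{equation}\label{eq:margins}
w=a+qM_B=b+pM_A,\qquad a-b=\delta M+2pq(M_A-M_B).
\end{equation}

\begin{definition}[Margin condition]
The battle satisfies the \emph{margin condition} if $p>1/2$, $M>0$, and $M_A>M_B$. Its \emph{threshold} is then
\[
z^*=\frac{\delta(M_A-M_B)}{2M}>0.
\]
\end{definition}

The condition says that a battle's winner outworks its loser on average, and by more when the winner is the favorite.

For Tullock battles we use the equilibria of \citet{nti-1999}, \citet{wang-2010}, \citet{alcalde-dahm-2010}, and \citet{bkv-1996}, which Appendix~\ref{app:tullock} restates. On their uniqueness for finite $r$, see \citet{ewerhart-2017,ewerhart-2024}. Let $\bar r\in(1,2)$ solve $\bar r=1+c^{-\bar r}$.

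\begin{lemma}[Tullock battles]\label{lem:tullock}
Every Tullock battle with $c>1$ satisfies the margin condition.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item If $r\leq\bar r$, then $z^*=1$.
\item If $\bar r<r\leq2$, put $\kappa=(r-1)^{1/r}$. Then $q=(r-1)/(rc\kappa)$, $M_B\leq0$ with equality only at $r=2$, and
\[
z^*=\frac{\delta}{1+\delta}\cdot\frac{1-1/c+\delta(1-\kappa)}{1-1/c-(1-\delta)(1-\kappa)}.
\]
\item If $2<r\leq\infty$, there is $\zeta\in(0,1/3]$, depending only on $r$, such that $\delta=1-1/c$, $a-b=\delta/(2c)$, $M_B=\zeta/c$, and
\[
z^*=\frac{\delta^2(1-2\zeta)}{(1+\delta)\bigl(\delta+2(1-\delta)\zeta\bigr)}.
\]
For $r=\infty$, $\zeta=1/3$ and $z^*=(c-1)^2/[(2c-1)(3c-1)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:tullock}.
\end{proof}

\subsection{The overall contest}

We assemble the battles as in \citet{fu-lu-pan-2015} and \citet{chen-gao-lu-wang-2026}. Fix a battle and let $S$ be the number of victories of team $A$ in the other $2n$. Put $\theta=\Pr(S=n)$. If $\mathcal F_k$ is generated by $k$ of those results, define
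\[
D_k=\Pr(S=n\mid\mathcal F_k),\quad U_k=\Pr(S>n\mid\mathcal F_k),\quad L_k=\Pr(S<n\mid\mathcal F_k).
\]
Let the players of a battle that observes $k$ results multiply their unit-prize efforts by the stake $v=\pi+VD_k$. By homogeneity, $A$ wins each battle with probability $p$ after every history.\footnote{The stake is zero only if $\pi=0$ and the observed results already decide the contest. Following \citet{chen-gao-lu-wang-2026}, we then record $A$ as the battle's winner with probability $p$. This affects neither payoffs nor $\WE$.} A deviation therefore does not change the distribution of the other results, and winning is worth exactly $v$ to each player. Dividing payoffs by $v$ shows that the scaled strategies are mutual best responses.

We study this equilibrium throughout. No selection is involved when the single battle has a unique equilibrium outcome distribution \citep[Subsection~9.3]{chen-gao-lu-wang-2026}. Under every structure, play can be generated from the same independent copies $(Z_t^A,Z_t^B,W_t)$ of $(Z^A,Z^B,W)$. In particular, $S$ is binomial and $\theta=\binom{2n}{n}(pq)^n$.

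\begin{proposition}[Representation of winner's effort]\label{prop:representation}
For $0\leq k\leq2n$, let
\begin{equation}\label{eq:g}
g(k)=\E\bigl[D_k\,(w-qM_BU_k-pM_AL_k)\bigr].
\end{equation}
Then
\begin{equation}\label{eq:WE}
\WE(\mathcal P)=(2n+1)\pi\,\frac{g(0)}{\theta}+V\sum_{t=1}^{2n+1}g(k_t).
\end{equation}
Moreover, start from $2n$ results conditioned to be tied, keep $k$ of them, and redraw the rest independently. If $S_k^*$ is the new number of victories of team $A$, then
\begin{equation}\label{eq:resample}
\frac{g(k)}{\theta}=a+qM_B\Pr(S_k^*=n)-(a-b)\Pr(S_k^*<n).
\end{equation}
\end{proposition}

\begin{proof}
The effort counted in battle $t$ is $vZ_t^A$ if $S>n$, $vZ_t^B$ if $S<n$, and $vZ_t^{W_t}$ if $S=n$. The triple of battle $t$ is independent of the other results. With $k=k_t$, the battle thus contributes
\[
\E\bigl[(\pi+VD_k)(aU_k+bL_k+wD_k)\bigr].
\]
By~\eqref{eq:margins}, the second factor equals $w-qM_BU_k-pM_AL_k$. Its mean is $g(0)/\theta$ for every $k$, which proves~\eqref{eq:WE}.

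The same factor equals $a+qM_BD_k-(a-b)L_k$. Let $S'$ be a conditionally independent copy of $S$ given $\mathcal F_k$. Then $\E[D_k^2]=\Pr(S=n,S'=n)$ and $\E[D_kL_k]=\Pr(S=n,S'<n)$. Given $S=n$, the law of $S'$ is that of $S_k^*$, which proves~\eqref{eq:resample}.
\end{proof}

\section{Information Refinement and Single Crossing}\label{sec:crossing}

Suppose a battle observes $k\leq2n-1$ results and is shown one more. Consider the $2n-1$ battles other than itself and the newly disclosed one. Let $X_k$ and $Y_k$ be the probabilities, given the first $k$ results, that $A$ wins exactly $n-1$ and exactly $n$ of them.

\begin{lemma}[Value of one more result]\label{lem:increment}
For $0\leq k\leq2n-1$,
\begin{equation}\label{eq:increment}
g(k+1)-g(k)=\frac{pq}{2}\Bigl\{M\,\E[(Y_k-X_k)^2]-(a-b)\,\E[Y_k^2-X_k^2]\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon$ equal $q$ if $A$ wins the newly disclosed battle and $-p$ otherwise. Then
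\[
D_{k+1}-D_k=\varepsilon(X_k-Y_k),\quad U_{k+1}-U_k=\varepsilon Y_k,\quad L_{k+1}-L_k=-\varepsilon X_k.
\]
The variable $\varepsilon$ is independent of $\mathcal F_k$, with mean zero and variance $pq$. Terms linear in $\varepsilon$ therefore vanish from~\eqref{eq:g}, leaving
\[
g(k+1)-g(k)=pq\,\E[(Y_k-X_k)(qM_BY_k-pM_AX_k)].
\]
Now substitute $2qM_B=M-(a-b)$ and $2pM_A=M+(a-b)$.
\end{proof}

The first term in~\eqref{eq:increment} is proportional to the added variance of pivotality, which is the convex-order force in \citet{chen-gao-lu-wang-2026}. The second arises because the same news changes which team is likely to win. To compare them when $p>1/2$, define
\[
z_k=\frac1{4pq}\left(\frac{\delta\,\E[(Y_k-X_k)^2]}{\E[Y_k^2-X_k^2]}-\delta^2\right),
\qquad
\lambda_k=\frac{2p^2q^2}{\delta}\,\E[Y_k^2-X_k^2].
\]
Both depend only on $(k,n,p)$, and equation~\eqref{eq:closed} in the Appendix gives them in closed form. By~\eqref{eq:margins} and~\eqref{eq:increment},
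\begin{equation}\label{eq:index}
g(k+1)-g(k)=\lambda_k\Bigl[Mz_k-\frac\delta2(M_A-M_B)\Bigr].
\end{equation}
Under the margin condition the right-hand side is $M\lambda_k(z_k-z^*)$.

\begin{lemma}[Single crossing]\label{lem:crossing}
Let $n\geq1$ and $1/2<p<1$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item For $0\leq k\leq2n-1$, $\lambda_k>0$ and $z_k\leq1/(2n-k)$. Also $z_0=0$ and $z_{2n-1}=1$.
\item If $k\leq2n-2$ and $z_k>0$, then $z_{k+1}>z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:crossing}.
\end{proof}

The restriction to $z_k>0$ is needed. For $n=2$, formula~\eqref{eq:closed} gives $z_1=(6pq-1)/(2+6pq)$, which is below $z_0$ when $pq<1/6$. The index can dip below zero, but it crosses a positive level at most once.

\section{Optimal Temporal Structure}\label{sec:optimal}

\subsection{Reduction to records}

A structure is determined by its set of \emph{starts},
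\[
\mathcal C=\{0,\,N_1,\,N_1+N_2,\ldots,\,N_1+\cdots+N_{J-1}\},
\]
which can be any subset of $\{0,\ldots,2n\}$ containing $0$. Battle $t$ observes $k_t=\max\{k\in\mathcal C:k<t\}$ results. Call $k$ a \emph{weak record} if $g(k)\geq g(j)$ for all $j<k$, and a \emph{strict record} if all these inequalities are strict. Zero is a strict record.

\begin{lemma}[Records]\label{lem:records}
A structure maximizes $\WE$ if and only if its starts include every strict record and only weak records. Such a structure has $g(k_t)=\max_{k<t}g(k)$ for every $t$. Minimizers are characterized in the same way with $-g$ in place of $g$.
\end{lemma}

\begin{proof}
Every structure satisfies $g(k_t)\leq\max_{k<t}g(k)$. Suppose $\mathcal C$ is as described, and let $j$ be the last strict record below $t$. Then $g(j)=\max_{k<t}g(k)$. Since $k_t\geq j$ and $k_t$ is a weak record, the bound is attained. By~\eqref{eq:WE}, this structure is optimal, and every other maximizer must also attain the bound for all $t$. Attainment at $t=k+1$ forces a strict record $k$ to be a start, and forces a start $k$ to be a weak record.
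\end{proof}

\subsection{The best and worst structures}

Under the margin condition, define
\begin{align*}
\Kmin&=\min\{k\in\{0,\ldots,2n-1\}:z_k\geq z^*\},\\
\Kmax&=\min\Bigl\{k\in\{1,\ldots,2n\}:\sum_{j<k}\lambda_j(z_j-z^*)\geq0\Bigr\},
\end{align*}
with $\Kmin=2n$ and $\Kmax=2n+1$ when the respective set is empty. Let $T=2n+1-\Kmax$.

\begin{theorem}[Best and worst temporal structures]\label{thm:main}
Suppose the margin condition holds, as it does for every Tullock battle with $c>1$ and $r\in(0,\infty]$. Then $1\leq\Kmin<\Kmax$, and:
\begin{enumerate}[leftmargin=*]
\item Winner's effort is maximized by $(\Kmax,1,\ldots,1)$, a block of $\Kmax$ simultaneous battles followed by $T$ single battles.
\item Winner's effort is minimized by $(1,\ldots,1,2n+1-\Kmin)$, in which $\Kmin$ single battles are followed by one block.
\item $T\leq2n-\Kmin\leq1/z^*$. For given $n$ and $p$, both cutoffs are nondecreasing in $z^*$.
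\end{enumerate}
Each optimizer is unique unless the inequality defining its cutoff holds with equality at the cutoff. In that case, raising the cutoff by one gives the only other optimizer.
\end{theorem}

\begin{proof}
Since $z_0=0<z^*$, we have $\Kmin\geq1$. By definition $z_k<z^*$ for $k<\Kmin$, and Lemma~\ref{lem:crossing}(ii) gives $z_k>z^*$ for $k>\Kmin$. By~\eqref{eq:index},
\begin{equation}\label{eq:U}
g(0)>g(1)>\cdots>g(\Kmin)\leq g(\Kmin+1)<\cdots<g(2n).
\end{equation}
The chain stops at $g(\Kmin)$ if $\Kmin=2n$. Otherwise its weak inequality binds exactly when $z_{\Kmin}=z^*$.

Summing~\eqref{eq:index} shows that $\Kmax$ is the first $k\geq1$ with $g(k)\geq g(0)$, if there is one. Hence $\Kmax>\Kmin$, and the weak records of $g$ are $0$ and $\Kmax,\ldots,2n$. All are strict, except $\Kmax$ when $g(\Kmax)=g(0)$. The strict records of $-g$ are $0,\ldots,\Kmin$, and its only other possible weak record is $\Kmin+1$. Lemma~\ref{lem:records} now gives parts~1 and~2 and the uniqueness statement.

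The first inequality in part~3 restates $\Kmax>\Kmin$. The second is trivial if $\Kmin=2n$, and otherwise follows from $z^*\leq z_{\Kmin}\leq1/(2n-\Kmin)$. Finally, raising $z^*$ shrinks the sets that define the cutoffs.
\end{proof}

In the example of Section~\ref{sec:example}, $z^*=1/15$ and $(z_0,z_1,z_2,z_3)=(0,\frac1{25},\frac14,1)$. The cutoffs are $\Kmin=2$ and $\Kmax=3$.

\begin{corollary}[The role of noise]\label{cor:noise}
Consider Tullock battles with $c>1$.
\begin{enumerate}[leftmargin=*]
\item If $r\leq\bar r$, simultaneous play is the unique maximizer.
\item If $\bar r<r<2$, simultaneous play is a maximizer if and only if
\[
pM_A\Pr(S<n)\leq q|M_B|\Pr(S>n).
\]
It is the unique maximizer for all large $n$.
\item If $2\leq r\leq\infty$, every maximizer has an opening block of at least two battles followed by at least one single battle. For given $n$ and $c$, the length $T$ is greatest at $r=\infty$ among these $r$.
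\end{enumerate}
\end{corollary}

\begin{proof}
In part~1, $z^*=1$, so $z_k\leq z^*$ for all $k$ and $z_0<z^*$. Thus $\Kmax=2n+1$.

Since $D_{2n}U_{2n}=D_{2n}L_{2n}=0$, equation~\eqref{eq:g} gives
\begin{equation}\label{eq:ends}
g(2n)-g(0)=\theta\bigl[qM_B\Pr(S>n)+pM_A\Pr(S<n)\bigr].
\end{equation}
By~\eqref{eq:U}, simultaneous play is optimal exactly when this is nonpositive, and uniquely so when it is negative. Part~2 follows because $M_B<0$ and $\Pr(S>n)\to1$.

For $r\geq2$, $M_A>M_B\geq0$, so~\eqref{eq:ends} is positive and $2n$ is a strict record. Also $\Kmax\geq2$. Finally, the formulas of Lemma~\ref{lem:tullock}(iii) hold at $r=2$ with $\zeta=0$. They show that $p$ does not depend on $r\geq2$ and that $z^*$ decreases in $\zeta\leq1/3$. Theorem~\ref{thm:main}(3) completes the proof.
\end{proof}

Part~1 recovers the high-noise result of \citet{barbieri-serena-2024}. At $r=\infty$, part~3 implies their finding that neither extreme structure is best.

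\section{Length of the Sequential Phase}\label{sec:length}

Theorem~\ref{thm:main} bounds the number of battles played singly by a constant that does not depend on $n$. For strongly asymmetric all-pay battles, the optimum has the same simple form at every contest size.

\begin{proposition}[One closing battle]\label{prop:decider}
If $r=\infty$ and $c\geq4$, then $(2n,1)$ is the unique maximizer for every $n\geq1$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:length}.
\end{proof}

To describe large contests, let $\beta_j$ and $\beta_j'$ be independent binomial variables with $j$ trials and success probabilities $p$ and $1/2$. Put
\[
\gamma_j=qM_B\Pr(\beta_j=\beta_j')-(a-b)\Pr(\beta_j<\beta_j').
\]
Write $\varphi$ and $\mathcal N$ for the standard normal density and distribution function.

\begin{proposition}[Large contests]\label{prop:large}
\leavevmode
\begin{enumerate}[leftmargin=*]
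\item Fix a battle satisfying the margin condition. Then $j^*=\min\{j\geq0:\gamma_j\leq0\}$ is finite. If $\gamma_{j^*}<0$, then $T=j^*$ for all large $n$.
\item Fix $r\in(2,\infty]$, and let the cost ratio vary so that $(c-1)\sqrt{2n}\to\tau\in(0,\infty)$. Define
\[
H(u)=\zeta\Bigl(u+\frac1u\Bigr)\varphi(\tau u)-\tau\,\mathcal N(-\tau u).
\]
The equation $H(u)=H(1)$ has a unique solution $u_\tau\in(0,1)$, and
\[
\frac{T}{2n+1}\longrightarrow\frac{2u_\tau^2}{1+u_\tau^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:length}.
\end{proof}

The case for sequential play under symmetry is thus fragile in large contests. With any fixed cost gap, all but a bounded number of battles should be played at once. The transition occurs at gaps of order $n^{-1/2}$. For all-pay battles with $\tau=1$, about $30$ percent of the battles are played singly.

\section{Extensions}\label{sec:extensions}

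\subsection{Selective disclosure}

Suppose the designer can choose in advance, for each battle, any subset of the earlier results to show to its two players. The subsets need not be nested.

\begin{corollary}[Selective disclosure]
Under the margin condition, the two structures of Theorem~\ref{thm:main} maximize and minimize winner's effort over all such designs.
\end{corollary}

\begin{proof}
The equilibrium construction and Proposition~\ref{prop:representation} apply with $k_t\leq t-1$ equal to the size of the subset shown in battle $t$. By Lemma~\ref{lem:records}, the two structures attain $\max_{k<t}g(k)$ and $\min_{k<t}g(k)$ for every $t$.
\end{proof}

The conclusion does not extend to signals that pool scores. In the example of Section~\ref{sec:example}, use the structure $(2,1,1,1)$, but tell the third pair only whether the first two battles were split. The third battle's contribution, divided by $\theta$, becomes
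\[
\frac7{12}-\frac23\cdot\frac{13}{192}-\frac13\cdot\frac{163}{1920}=\frac{979}{1920}\approx0.5099.
\]
This exceeds its value under both no disclosure and full disclosure. For total output, \citet{chen-gao-lu-wang-2026} show that those two policies bound all public garblings. For winner's effort, the choice of signal is a problem with a product of two posterior means, of the kind studied by \citet{rayo-segal-2010}. We do not solve it here.

\subsection{Other battle technologies}

Theorem~\ref{thm:main} uses the battle only through $(p,M_A,M_B)$. It therefore covers private costs and other degree-zero success functions whenever the margin condition holds.

Proposition~\ref{prop:representation} and Lemma~\ref{lem:records} do not use that condition, so they determine the optimum for any battle from the $2n+1$ values of $g$. If $p=1/2$, symmetry gives $\E[Y_k^2-X_k^2]=0$. By~\eqref{eq:increment}, sequential play is then optimal when $M>0$, and all structures are equivalent when $M=0$. This agrees with the symmetric results of \citet{barbieri-serena-2024}. If $p>1/2$ and $M_A<M_B$, then~\eqref{eq:index} gives $g(1)>g(0)$, and every maximizer opens with a single battle. The ranking of the margins therefore cannot be reversed in Theorem~\ref{thm:main}.

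\section{Conclusion}\label{sec:conclusion}

When teams differ in strength, a few disclosed results lower a battle's contribution to winner's effort, while many can raise it. Because the marginal value of a result changes sign at most once, the choice among all temporal structures reduces to one cutoff. For every Tullock technology, cost ratio, and number of battles, the designer should open with one simultaneous block and play any remaining battles singly.

The analysis assumes identical battles and a schedule fixed in advance. Battles that differ from one another, schedules that respond to the score, and the optimal pooling of scores remain open.

\clearpage
\appendix
\section*{Appendix}

\section{Equilibrium Proofs}\label{app:tullock}

\subsection*{Proof of Lemma~\ref{lem:tullock}}

\emph{Part (i).} For $r\leq\bar r$ the equilibrium is pure, with $p=c^r/(1+c^r)$, $Z^A=rpq$, and $Z^B=rpq/c$ \citep{nti-1999}. Hence $M_A=-M_B>0$ and $M=\delta M_A>0$, so $z^*=1$.

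\emph{Part (ii).} For $\bar r<r\leq2$ we have $1/c<\kappa\leq1$. In the equilibrium of \citet{wang-2010}, $A$'s player exerts $a=(r-1)/(rc\kappa)$ with certainty. His opponent exerts $\kappa a$ with probability $1/(c\kappa)$ and zero otherwise. When active, the opponent wins with probability $\kappa^r/(1+\kappa^r)=(r-1)/r\leq1/2$. This gives the stated $q<1/2$, together with $b=a/c$ and $M_B=-(1-\kappa)a$.

The margin of $A$'s player is $(1-\kappa)a$ against an active opponent and $a$ against an inactive one. Thus $M_A>|M_B|$, and the margin condition holds. From $pM_A=a-b+qM_B$ we obtain
\[
M=a\bigl[1-1/c-2q(1-\kappa)\bigr],\qquad p(M_A-M_B)=a\bigl[1-1/c+\delta(1-\kappa)\bigr].
\]
The formula for $z^*$ follows because $2p=1+\delta$ and $2q=1-\delta$.

\emph{Part (iii).} For $r>2$, the battle with unit prize and unit costs for both players has a symmetric equilibrium with zero payoffs \citep{bkv-1994,alcalde-dahm-2010,ewerhart-2015}. For $r=\infty$ it is uniform on $[0,1]$ \citep{bkv-1996}. Let $Z,Z'$ be independent draws from the equilibrium strategy, and let $F(y)$ be the probability that effort $y$ wins against it. Then $F(y)\leq y$ for all $y\geq0$, and $F(Z)=Z$ almost surely. In particular, there is no atom at zero and $\E Z=\E F(Z)=1/2$.

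Following \citet{alcalde-dahm-2010}, let $Z^A=Z/c$, and let $Z^B$ equal $Z'/c$ with probability $1/c$ and zero otherwise. Effort $y/c$ earns $F(y)-y$ for $B$'s player. For $A$'s player it earns $1-1/c+(F(y)-y)/c$ if $y>0$, and $(1-1/c)/2$ if $y=0$. These strategies thus form an equilibrium, with $q=1/(2c)$, $\delta=1-1/c$, and $a-b=\delta/(2c)$.

Let $\zeta$ be the expected difference between the winner's and the loser's effort in the symmetric equilibrium. The winner's expected effort is $2\E[ZF(Z)]=2\E[Z^2]$, and expected total effort is one. Hence
\[
\zeta=4\E[Z^2]-1=4\operatorname{Var}Z.
\]
For $r=\infty$ this is $1/3$. For finite $r$ it is positive, since a point mass at $1/2$ would give $F'(1/2)=r/2\neq1$. If $G$ is the quantile function of $Z$, the classical Cauchy--Schwarz bound on the mean difference gives
\[
\zeta\leq\E|Z-Z'|=2\int_0^1(2s-1)\bigl(G(s)-\tfrac12\bigr)\,ds\leq2\sqrt{\operatorname{Var}Z/3}=\sqrt{\zeta/3}.
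\]
So $\zeta\leq1/3$. Finally, $M_B=\zeta/c$ and $pM_A=(\delta/2+q\zeta)/c$. Therefore
\[
M=\frac{\delta/2+2q\zeta}{c}>0,\qquad M_A-M_B=\frac{\delta(1-2\zeta)}{2pc}>0,
\]
and substitution gives $z^*$.\qed

\section{Single-Crossing Proof}\label{app:crossing}

This appendix proves Lemma~\ref{lem:crossing}. Put $x=pq$ and $\nu=n-1$, so that $\delta^2=1-4x$. We index by $m=2n-1-k$, the number of unobserved results among the $2n-1$ that define $X_k$ and $Y_k$. For $0\leq i\leq\nu$ and any integer $m$, let
\[
\omega_m(i)=\binom{\nu}{i}\binom{n+i}{i}\binom{\nu-i}{m-2i}x^i.
\]
Binomial coefficients vanish outside their usual range, and $\omega_m(i)=0$ for other $i$. With all sums over $0\leq i\leq\nu$, define
\begin{gather*}
\Phi_m=\sum_i\omega_m(i),\qquad \Gamma_m=\sum_i\frac{n+i+1}{i+1}\,\omega_{m-1}(i),\\
d_m=\Phi_m+\Phi_{m-1},\qquad e_m=d_m-2x\Gamma_m.
\end{gather*}
For $0\leq m\leq2\nu$, the support of $\omega_m$ is the nonempty integer interval
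\begin{equation}\label{eq:support}
\max\{0,m-\nu\}\leq i\leq\lfloor m/2\rfloor.
\end{equation}
For other $m$ it is empty. Hence $d_m>0$ for $0\leq m\leq2n-1$.

\subsection{The two moments}

Write $C=\binom{2n-1}{n}$. We first show that
\begin{equation}\label{eq:moments}
\E[Y_k^2-X_k^2]=\frac{Cx^\nu}{\binom{2n-1}{m}}\,\delta\,d_m,
\qquad
\E[(Y_k-X_k)^2]=\frac{Cx^\nu}{\binom{2n-1}{m}}\,e_m.
\end{equation}

Take two copies of the $2n-1$ results that share the $k$ observed ones and are otherwise independent. Then $\E[Y_k^2]$, $\E[X_k^2]$, and $\E[X_kY_k]$ are the probabilities that $A$'s two totals equal $(n,n)$, $(\nu,\nu)$, and $(n,\nu)$. The joint generating function of the totals is
\[
(q+p\xi\chi)^k\bigl[(q+p\xi)(q+p\chi)\bigr]^m.
\]
Multiplying by $\binom{2n-1}{m}u^m$ and summing over $m$ gives $[Q+P\xi\chi+R(\xi+\chi)]^{2n-1}$, where
\[
P=p(1+pu),\qquad Q=q(1+qu),\qquad R=xu.
\]
By the multinomial theorem, the coefficients of $\xi^n\chi^n$, $\xi^\nu\chi^\nu$, and $\xi^n\chi^\nu$ are $CPF_0$, $CQF_0$, and $CRF_1$, with
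\[
F_h=\sum_{j=0}^{\nu}\binom{n}{j+h}\binom{\nu}{j}R^{2j}(PQ)^{\nu-j},\qquad h=0,1.
\]

Substitute $PQ=R^2+x(1+u)$ and expand. Use $\binom\nu j\binom{\nu-j}{i-j}=\binom\nu i\binom ij$ and Vandermonde's identity $\sum_j\binom n{j+h}\binom ij=\binom{n+i}{i+h}$. This rearrangement, an instance of Pfaff's hypergeometric transformation, yields
\[
F_h=x^\nu\sum_{i}\binom\nu i\binom{n+i}{i+h}x^iu^{2i}(1+u)^{\nu-i}.
\]
Since $\binom{n+i}{i}+\binom{n+i}{i+1}=\frac{n+i+1}{i+1}\binom{n+i}{i}$, it follows that
\[
F_0=x^\nu\sum_m\Phi_mu^m,\qquad u(F_0+F_1)=x^\nu\sum_m\Gamma_mu^m.
\]
Finally, $P-Q=\delta(1+u)$ and $P+Q=1+u-2xu$, so
\begin{align*}
(P-Q)F_0&=\delta(1+u)F_0,\\
(P+Q)F_0-2RF_1&=(1+u)F_0-2xu(F_0+F_1).
\end{align*}
Comparing coefficients of $u^m$ proves~\eqref{eq:moments}. In particular, with $\eta_m=e_m/d_m$,
\begin{equation}\label{eq:eta}
z_k=\frac{\eta_m-\delta^2}{4x}.
\end{equation}

\subsection{Two identities and part (i)}

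For $0\leq i\leq\nu$, the definition of $\omega$ gives
\begin{align}
(m-2i)\,\omega_m(i)&=(n+i-m)\,\omega_{m-1}(i),\label{eq:stay}\\
(i+1)^2\,\omega_m(i+1)&=x(n+i+1)(m-1-2i)\,\omega_{m-1}(i).\label{eq:shift}
\end{align}
Let $I_m=\sum_ii\,\omega_m(i)$ and $\Psi_m=\sum_i(n+i+1)\,\omega_{m-1}(i)$. Summing~\eqref{eq:stay} gives
\begin{equation}\label{eq:d}
(m+1)d_m=\Phi_m+2I_m+\Psi_m.
\end{equation}
Divide~\eqref{eq:shift} by $i+1$, write $m-1-2i=(m+1)-2(i+1)$, and sum. The result is $I_m=x(m+1)\Gamma_m-2x\Psi_m$. Combined with~\eqref{eq:d}, it gives
\begin{equation}\label{eq:e}
(m+1)e_m=\Phi_m+\delta^2\Psi_m.
\end{equation}

We use~\eqref{eq:e} in two ways. Subtracting $\delta^2$ times~\eqref{eq:d} from it gives
\begin{equation}\label{eq:first}
(m+1)(e_m-\delta^2d_m)=\sum_i\omega_m(i)\,(4x-2\delta^2i).
\end{equation}
Subtracting the definition of $e_m$ from it gives $me_m=\delta^2\Psi_m-\Phi_{m-1}+2x\Gamma_m$, that is,
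\begin{equation}\label{eq:second}
m\,e_m=\sum_i\omega_{m-1}(i)\Bigl[\delta^2(n+i)+2x\,\frac{\nu-i}{i+1}\Bigr].
\end{equation}

Equations~\eqref{eq:moments}, \eqref{eq:eta}, and~\eqref{eq:first} yield the closed forms
\begin{equation}\label{eq:closed}
\lambda_k=\frac{2Cx^{n+1}d_m}{\binom{2n-1}{m}},
\qquad
z_k=\frac{1}{(m+1)d_m}\sum_i\omega_m(i)\Bigl(1-\frac{\delta^2i}{2x}\Bigr).
\end{equation}
Thus $\lambda_k>0$ and $z_k\leq\Phi_m/[(m+1)d_m]\leq1/(m+1)=1/(2n-k)$. At $m=2n-1$ the sum vanishes, so $z_0=0$. At $m=0$ the sum and $d_0$ both equal one, so $z_{2n-1}=1$. This proves part~(i).

\subsection{Stochastic ordering and part (ii)}

For $0\leq m\leq2\nu$, let $J_m$ be a random variable with $\Pr(J_m=i)=\omega_m(i)/\Phi_m$. We claim that, in the first-order stochastic order,
\begin{equation}\label{eq:order}
J_{m-1}\preceq J_m\preceq J_{m-1}+1,\qquad1\leq m\leq2\nu.
\end{equation}
By~\eqref{eq:support}, each endpoint of the support rises by zero or one from $m-1$ to $m$. On the respective common supports, \eqref{eq:stay} and~\eqref{eq:shift} give
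\[
\frac{\omega_m(i)}{\omega_{m-1}(i)}=\frac{n+i-m}{m-2i},
\qquad
\frac{\omega_m(i+1)}{\omega_{m-1}(i)}=x\cdot\frac{n+i+1}{i+1}\cdot\frac{m-1-2i}{i+1}.
\]
The first ratio increases in $i$ and the second decreases. Hence $J_m$ dominates $J_{m-1}$, and $J_{m-1}$ dominates $J_m-1$, in the likelihood-ratio order. This proves~\eqref{eq:order}.

For $1\leq m\leq2\nu$, define
\[
A_m=\delta^2\,\frac{n+\E J_{m-1}}{m}+\frac{2x}{m}\,\E\Bigl[\frac{\nu-J_{m-1}}{J_{m-1}+1}\Bigr]>0,
\qquad
B_m=\frac{4x-2\delta^2\,\E J_m}{m+1}.
\]
Identities~\eqref{eq:second} and~\eqref{eq:first} say that $e_m=A_m\Phi_{m-1}$ and $e_m-\delta^2d_m=B_m\Phi_m$. So $B_m$ has the sign of $\eta_m-\delta^2$. Whenever $B_m\neq0$, dividing $\Phi_{m-1}+\Phi_m=d_m$ by $d_m$ gives
\begin{equation}\label{eq:balance}
\frac{\eta_m}{A_m}+\frac{\eta_m-\delta^2}{B_m}=1.
\end{equation}

Let $2\leq m\leq2\nu$. We show that $A_m\leq A_{m-1}$. The function $(\nu-i)/(i+1)$ is nonnegative and decreasing on $\{0,\ldots,\nu\}$, so by~\eqref{eq:order} the second term of $A_m$ is at most that of $A_{m-1}$. For the first term, \eqref{eq:support} gives $n+\E J_{m-2}\geq m-1$. Together with~\eqref{eq:order}, this implies
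\[
\frac{n+\E J_{m-1}}{m}\leq\frac{n+\E J_{m-2}+1}{(m-1)+1}\leq\frac{n+\E J_{m-2}}{m-1}.
\]

Now suppose $k\leq2n-2$ and $z_k>0$. Since $z_0=0$, we have $1\leq m\leq2\nu$. If $m=1$, part~(i) gives $z_k\leq1/2<1=z_{k+1}$. If $m\geq2$, then $\eta_m>\delta^2$, so $B_m>0$. Because $\E J_{m-1}\leq\E J_m$, it follows that $B_{m-1}>B_m>0$. If we had $\eta_{m-1}\leq\eta_m$, then~\eqref{eq:balance} at $m-1$ and at $m$ would give
\[
1=\frac{\eta_{m-1}}{A_{m-1}}+\frac{\eta_{m-1}-\delta^2}{B_{m-1}}
\leq\frac{\eta_m}{A_{m-1}}+\frac{\eta_m-\delta^2}{B_{m-1}}
<\frac{\eta_m}{A_m}+\frac{\eta_m-\delta^2}{B_m}=1.
\]
This is impossible. Hence $\eta_{m-1}>\eta_m$, which by~\eqref{eq:eta} means $z_{k+1}>z_k$.\qed

\section{Sequential-Phase Proofs}\label{app:length}

By~\eqref{eq:U}, for $1\leq k\leq2n$,
\begin{equation}\label{eq:cut}
k\geq\Kmax\quad\Longleftrightarrow\quad g(k)\geq g(0).
\end{equation}
For Tullock battles with $r>2$, equation~\eqref{eq:resample} and Lemma~\ref{lem:tullock}(iii) give
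\begin{equation}\label{eq:h}
h(k):=c\Bigl(\frac{g(k)}\theta-a\Bigr)=q\zeta\Pr(S_k^*=n)-\frac\delta2\Pr(S_k^*<n).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:decider}}

By~\eqref{eq:ends}, $g(2n)>g(0)$. It therefore suffices to prove $g(2n-1)<g(0)$. For $n=1$ this is part of~\eqref{eq:U}, so let $n\geq2$. Here $\zeta=1/3$, $q\leq1/8$, and $\delta\geq3/4$.

Redrawing one result of a tie leaves a tie with probability $1/2$ and puts $A$ behind with probability $q/2$. Hence
\[
h(2n-1)=\frac{q(2-3\delta)}{12}\leq-\frac q{48}.
\]
On the other hand, $S_0^*$ has the law of $S$, and $\Pr(S<n)\leq\theta\sum_{j\geq1}(q/p)^j=\theta q/\delta$. Thus $h(0)\geq q\theta/3-q\theta/2=-q\theta/6$. Raising $n$ by one multiplies $\theta$ by less than $4pq<1$, so $\theta\leq6(pq)^2\leq6(7/64)^2<1/8$. It follows that $h(0)>-q/48\geq h(2n-1)$.\qed

\subsection{Proof of Proposition~\ref{prop:large}}

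\emph{Part 1.} Fix $j$. The difference $S_{2n-j}^*-n$ is $A$'s number of victories in the $j$ new draws minus its number in the $j$ discarded results. The latter is independent of the former and hypergeometric, and it converges in law to $\beta_j'$. Also $\Pr(S\leq n)\to0$. By~\eqref{eq:resample},
\[
\frac{g(2n-j)-g(0)}{\theta}\longrightarrow\gamma_j.
\]
By~\eqref{eq:cut}, $\gamma_j>0$ implies $T>j$ for large $n$, and $\gamma_j<0$ implies $T\leq j$ for large $n$. Since $T\leq1/z^*$, the index $j^*$ is finite, and the claim follows.

\emph{Part 2.} Differentiation gives
\[
H'(u)=\frac{\varphi(\tau u)}{u^2}\Bigl[-\zeta+\bigl(\zeta+(1-\zeta)\tau^2\bigr)u^2-\zeta\tau^2u^4\Bigr].
\]
The bracket is a concave quadratic in $u^2$. It equals $-\zeta<0$ at $u=0$ and $(1-2\zeta)\tau^2>0$ at $u=1$. On $(0,1]$, the function $H$ therefore falls strictly from $+\infty$ and then rises strictly to $H(1)$. So $u_\tau$ exists and is unique, with $H>H(1)$ on $(0,u_\tau)$ and $H<H(1)$ on $(u_\tau,1)$.

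The variable $S_k^*$ is the sum of a hypergeometric variable and an independent binomial variable. Its mean and variance are
\[
\mu=n+\frac{(2n-k)\delta}{2},\qquad \sigma^2=\frac{k(2n-k)}{4(2n-1)}+(2n-k)pq.
\]
We use two standard facts, both surveyed by \citet{pitman-1997}. A hypergeometric variable is distributed as a sum of independent Bernoulli variables. For any such sum $\Sigma$ with mean $\mu$ and variance $\sigma^2\to\infty$,
\[
\sigma\Pr(\Sigma=j)-\varphi\Bigl(\frac{j-\mu}\sigma\Bigr)\to0,
\qquad
\Pr(\Sigma<j)-\mathcal N\Bigl(\frac{j-\mu}\sigma\Bigr)\to0,
\]
uniformly over integers $j$.

Let $k/(2n)\to s\in[0,1)$ and put $u=\sqrt{(1-s)/(1+s)}$. Since $\delta\sqrt{2n}\to\tau$ and $q\to1/2$,
\[
\frac{\sqrt{2n}}{\sigma}\to\frac2{\sqrt{1-s^2}}=u+\frac1u,\qquad\frac{\mu-n}{\sigma}\to\tau u.
\]
By~\eqref{eq:h}, $2\sqrt{2n}\,h(k)\to H(u)$, and in particular $2\sqrt{2n}\,h(0)\to H(1)$. Let $s_\tau=(1-u_\tau^2)/(1+u_\tau^2)$. For large $n$ we then have $g(k)<g(0)$ if $0<s<s_\tau$, and $g(k)>g(0)$ if $s_\tau<s<1$. By~\eqref{eq:cut}, $\Kmax/(2n)\to s_\tau$. Therefore $T/(2n+1)\to1-s_\tau=2u_\tau^2/(1+u_\tau^2)$.\qed

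\end{document}
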